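\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Constructing 3-dimensional small covers]
{A short proof of the L\"u--Yu construction of 3-dimensional small covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
According to a theorem of L\"u and Yu, six equivariant operations produce
every 3-dimensional small cover from $\R P^3$ and $S^1\times\R P^2$. We give
a short proof which needs only three of these operations. The idea is to
drop the condition of linear independence and to work with all proper
7-colorings of triangulated 2-spheres. The generators then become
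tetrahedra, and the theorem follows by lowering the degree of one vertex
with diagonal flips.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A small cover, in the sense of Davis and Januszkiewicz \cite{DJ}, is a closed
$n$-manifold carrying a locally standard $(\Z_2)^n$-action whose orbit space
is a simple convex polytope $P^n$. The isotropy groups attach a nonzero
vector $\lambda(F)\in(\Z_2)^n$ to each facet $F$, and the $n$ vectors at any
vertex form a basis. An assignment $\lambda$ with this property is called a
$(\Z_2)^n$-coloring. It determines the small cover, up to equivariant
homeomorphism, as
\[
M(P^n,\lambda)=P^n\times(\Z_2)^n/\sim,
\]
where $(p,g)\sim(p,h)$ if $g-h$ lies in the span of the colors of the facets
containing $p$. So one can cut and paste small covers by cutting and pasting
colored polytopes.

In dimension three, Izmestiev \cite{I} used this to build all small covers
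with three colors from the 3-torus, by connected sums and surgeries. L\"u and
Yu \cite{LY} took up the general case, for which they used six operations
$\sharp^v$, $\sharp^e$, $\sharp^{eve}$, $\natural$, $\sharp^\triangle$,
$\sharp^\copyright$. Kuroki \cite{K} expressed $\sharp^e$ and $\sharp^{eve}$
through $\sharp^v$ and $\natural$. Nishimura \cite{N} pointed out a gap in
the proof in \cite{LY} and gave a new argument, which is the closest earlier
work to this paper. He first decomposes polytopes along belts of three
facets. He then removes a quadrilateral or a pentagon, by cases according to
the rank of the surrounding colors and according to their coordinates. Our
aim is a proof which needs no such analysis.

Write $\cP$ for the set of $(\Z_2)^3$-colored simple 3-polytopes, taken up to
color-preserving combinatorial equivalence, and $\cM$ for the corresponding
set of small covers. Let $e_1,e_2,e_3$ be the standard basis of $(\Z_2)^3$.
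Let $\lambda_0$ color the simplex $\Delta^3$ by $e_1,e_2,e_3,e_1+e_2+e_3$.
Let $\lambda_1,\dots,\lambda_4$ be the colorings of the triangular prism
$P^3(3)$ with sides $e_1,e_2,e_1+e_2$, top $e_3$ and bottom $e_3+w$, where
$w$ runs over the four elements of $\langle e_1,e_2\rangle$. The
\emph{basic pairs} are
\[
(\Delta^3,\sigma\circ\lambda_0),\qquad (P^3(3),\sigma\circ\lambda_i)
\qquad(1\le i\le4,\ \sigma\in\mathrm{GL}(3,\Z_2)).
\]
These are the generators of \cite{LY}. We prove the main theorem of that
paper \cite[Theorem 1.1]{LY} in the following stronger form.

\begin{thm}\label{T1}
Every member of $\cP$ is obtained from basic pairs by finitely many
applications of $\sharp^v$, $\sharp^\triangle$ and $\natural$, with all
intermediate results in $\cP$.
\end{thm}

The operations lift to equivariant operations on $\cM$, marked by a tilde.
This gives the topological version \cite[Theorem 1.2]{LY}, again with three
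operations in place of six.

\begin{thm}\label{T2}
The operations $\widetilde{\sharp^v}$, $\widetilde{\sharp^\triangle}$ and
$\widetilde{\natural}$ produce every 3-dimensional small cover from the small
covers over basic pairs, each of which is homeomorphic to $\R P^3$ or to
$S^1\times\R P^2$.
\end{thm}

The difficulty in Theorem~\ref{T1} is that a local change of the dual
triangulation may create a triangle with linearly dependent colors. We allow
such triangles. Each of them stands for a triangular facet, which is left out
of the count in the induction. After this change the two kinds of generators
become one, the operations $\sharp^v$ and $\sharp^\triangle$ become one, and
the only thing that matters about two colors is whether they are equal. The
combinatorial proof quotes nothing but Steinitz's theorem.

\begin{rem}
Several ingredients have precedents. That a flip is a connected sum followed
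by a surgery is Kuroki's observation \cite{K}; Lemma~\ref{flip} extends it to
dependent triangles. Lowering a degree by flips goes back to Wagner \cite{W}.
Nishimura does this for 4-colored polytopes in \cite[Section~4]{N}, leaving
the 3-colored case to Izmestiev's theorem. Color-preserving moves on properly
colored spheres are studied by Carpentier \cite{C} and by Izmestiev, Klee and
Novik \cite{IKN}. Filling a dependent triangle with one vertex is implicit in
the operation $\sharp^\triangle$, and it appears for another purpose in
\cite[Lemma 2.1]{CK}. What we add is the passage to arbitrary proper
colorings in Definition~\ref{good}, and the short induction that it permits.
\end{rem}

\begin{rem}
In \cite{LY} the symbol $\natural$ serves both for the surgery and for its
inverse. We use only the surgery itself, which merges two facets. Nishimura
\cite{N} refines the theorem in two other directions: $\sharp^v$ and
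$\natural$ suffice if the 3-torus is added to the generators, and there is a
construction in which the number of facets never decreases. We do not reprove
these refinements.
\end{rem}

As in \cite{LY}, the construction yields the following result, which is due
to L\"u \cite{L}.

\begin{thm}\label{T3}
Every 3-dimensional small cover is equivariantly cobordant, in the unoriented
sense, to a disjoint union of small covers over basic pairs.
\end{thm}

Section~\ref{sec2} describes the three operations and proves four lemmas
about them. Theorem~\ref{T1} is proved in Section~\ref{sec3},
Theorem~\ref{T2} in Section~\ref{sec4}, and Theorem~\ref{T3} in
Section~\ref{sec5}.

\section{Operations on $\cP$}\label{sec2}

By a \emph{sphere} we mean a simplicial complex homeomorphic to $S^2$ in
which each vertex $v$ has a color $\lambda(v)\in(\Z_2)^3\setminus\{0\}$, and
adjacent vertices have different colors. A \emph{triangle} always means a
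2-dimensional face, and a \emph{tetrahedron} is a sphere with four vertices.
The colors of a triangle either form a basis or are the three nonzero vectors
of a plane. We call the triangle \emph{independent} in the first case and
\emph{flat} in the second.

By Steinitz's theorem \cite[Section 13.1]{G}, the simplicial 2-spheres are
exactly the complexes dual to the boundaries of simple 3-polytopes. We
therefore identify $\cP$ with the set of spheres without flat triangles.

If two spheres $K_1,K_2$ have triangles with the same three colors, we form
the \emph{sum} $K_1\#K_2$ by deleting these triangles and gluing their
boundaries according to color. A sum with a tetrahedron adds one vertex,
which is said to be \emph{stacked} on the triangle. If $abc$ and $abd$ are
the two triangles containing an edge $ab$, we call $c$ and $d$ the
\emph{opposite vertices} of $ab$.

\subsection{The operations $\sharp^v$, $\sharp^\triangle$ and $\natural$}
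We recall these from \cite[Section 2]{LY}, together with their dual
descriptions. They are applied only to members of $\cP$, and only when the
result is again in $\cP$.

\begin{enumerate}
\item[(I)] The operation $\sharp^v$ cuts a vertex off each of two polytopes
and glues the sections. Dually, it is the sum of two members of $\cP$.

\item[(II)] The operation $\sharp^\triangle$ cuts a triangular facet off each
of two polytopes and glues the sections. Dually, take in each sphere a vertex
of degree three, such that the two links have the same colors. Delete the two
open stars, and glue the links according to color.

\item[(III)] The surgery $\natural$ applies to an edge of a polytope whose
two ends lie on facets of the same color. It cuts the edge out and glues in a
piece of a quarter ball, so that these two facets merge. Dually, take an edge
$ab$ whose opposite vertices $d,d'$ have the same color. Delete $ab$ and its
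two triangles, and close the hole by identifying the path $ad'b$ with the
path $adb$.
\end{enumerate}

A member of $\cP$ is \emph{constructible} if these operations produce it from
basic pairs.

\subsection{Good spheres}

\begin{dfn}\label{good}
A \emph{completion} of a sphere $K$ is obtained by stacking on each flat
triangle one vertex, its \emph{cap}, with any color outside the plane spanned
by the colors of that triangle. Thus every completion belongs to $\cP$. We
call $K$ \emph{good} if all its completions are constructible, and
\emph{bad} otherwise.
\end{dfn}

A member of $\cP$ is its own unique completion. So Theorem~\ref{T1} will
follow once we know that every sphere is good.

\begin{lem}\label{tetra}
Every tetrahedron is good.
\end{lem}

\begin{proof}
If no triangle is flat, the colors are a basis and its sum, so we have a
basic simplex. If some triangle is flat, the fourth color lies outside its
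plane, and so the other three triangles are independent. Each completion is
then a bipyramid over the flat triangle, which is dual to a basic prism.
\end{proof}

\begin{lem}\label{sum}
A sum of two good spheres is good.
\end{lem}

\begin{proof}
A completion $L$ of $K_1\#K_2$ prescribes caps for $K_1$ and $K_2$ away from
the two deleted triangles. If these two are flat, cap them arbitrarily. We
obtain completions $L_1,L_2$ of $K_1,K_2$. If the deleted triangles are
independent, then $L=L_1\,\sharp^v\,L_2$. If they are flat, then
$L=L_1\,\sharp^\triangle\,L_2$, taken at the two extra caps.
\end{proof}

\subsection{Flips and change of color}
Suppose that the opposite vertices $c,d$ of an edge $ab$ are not adjacent and
have different colors. Replacing the triangles $abc,abd$ by $acd,bcd$ then
gives another sphere. This is the \emph{flip} of $ab$. It is undone by the
flip of $cd$.

\begin{lem}\label{flip}
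If $K$ and $K'$ differ by a flip, then both are good or both are bad.
\end{lem}

\begin{proof}
By symmetry it is enough to assume that $K$ is good and to prove that $K'$
is. Let $K'$ come from the flip of $ab$, as above. Since
$\lambda(c)\ne\lambda(d)$, one of these colors differs from
$\lambda(a)+\lambda(b)$, so we may assume that $abd$ is independent. Stack on
$abc$ a vertex $d'$ of color $\lambda(d)$. The resulting sphere $K''$ is good
by Lemmas~\ref{tetra} and~\ref{sum}.
\[
\begin{tikzpicture}[scale=1.05,font=\small]
\foreach \s/\nm in {0/{K},4.2/{K''},8.4/{K'}}{
  \draw (\s-1,0) node[left]{$a$} -- (\s,1.2) node[above]{$c$}
     -- (\s+1,0) node[right]{$b$} -- (\s,-1) node[below]{$d$} -- cycle;
  \node at (\s-1,-1.1) {$\nm$};
}
\draw (-1,0) -- (1,0);
\draw (3.2,0) -- (5.2,0) -- (4.2,0.45) -- cycle;
\draw (4.2,0.45) -- (4.2,1.2);
\node[font=\scriptsize] at (4.42,0.62) {$d'$};
\draw (8.4,1.2) -- (8.4,-1);
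\draw[->] (1.65,0) -- node[above]{stack} (2.55,0);
\draw[->] (5.85,0) -- node[above]{$\natural$} (6.75,0);
\end{tikzpicture}
\]
Deleting $ab$ with its triangles $abd,abd'$ and identifying $ad'b$ with $adb$
turns $K''$ into $K'$. The two deleted triangles are independent, so they
receive no caps, and the flat triangles of $K''$ correspond to those of $K'$.
Hence every completion of $K'$ is obtained from a completion of $K''$ by the
surgery $\natural$ at $ab$.
\end{proof}

\begin{lem}\label{recolor}
Let $x$ be a vertex of a bad sphere $K$, and suppose that the link of $x$
uses only two colors. Then the color of $x$ can be changed so that the result
is again a bad sphere.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_m$ be the link of $x$ in cyclic order, and let $L$ be a
completion of $K$ which is not constructible. Form $K^+$ by stacking a vertex
$y$ on $xu_1u_2$. If this triangle is flat, give $y$ the color of its cap in
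$L$. Otherwise give $y$ the color $\lambda(x)+\lambda(u_1)+\lambda(u_2)$. In
both cases the three new triangles are independent, so the remaining caps of
$L$ define a completion $L^+$ of $K^+$. In the first case $L=L^+$. In the
second case $L=L^+\,\sharp^\triangle\,\Delta^3$, taken at $y$, where
$\Delta^3$ has the colors of $y,x,u_1,u_2$. Therefore $K^+$ is bad.

The color of $y$ differs from those of $x,u_1,u_2$, and hence from those of
all the $u_i$. So we can flip $xu_2,xu_3,\dots,xu_{m-1}$ in this order,
creating the new edges $yu_3,yu_4,\dots,yu_m$. The result is bad by
Lemma~\ref{flip}. It consists of the sphere $K^*$, obtained from $K$ by
putting $y$ in the place of $x$, with $x$ stacked on the triangle $yu_mu_1$.
By Lemmas~\ref{tetra} and~\ref{sum}, $K^*$ is bad.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{sec3}

Suppose that bad spheres exist, and call a bad sphere \emph{minimal} if it
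has as few vertices as possible. A minimal sphere is not a tetrahedron, by
Lemma~\ref{tetra}. Each of its 3-cycles bounds a triangle, since otherwise it
would be the sum of two smaller spheres, contrary to Lemma~\ref{sum}. It
follows that the opposite vertices $c,d$ of an edge $ab$ are never adjacent:
if they were, $acd$ and $bcd$ would be triangles, and the sphere would be the
tetrahedron $abcd$. With Lemma~\ref{flip} this gives:
\begin{enumerate}
\item[($*$)] \emph{In a minimal sphere, any edge whose opposite vertices have
different colors can be flipped, and the result is again minimal.}
\end{enumerate}

Among all vertices of all minimal spheres, choose a vertex $x$ of least
degree $m$. Let $u_1,\dots,u_m$ be its link in cyclic order. Flipping $xu_i$
would lower the degree of $x$, so ($*$) forces
$\lambda(u_{i-1})=\lambda(u_{i+1})$ for all $i$ modulo $m$. Thus two colors
alternate along the link, and in particular $m\ge4$.

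Let $x$ and $z$ be the opposite vertices of $u_1u_2$. The color of $z$
differs from those of $u_1$ and $u_2$, and hence from those of all the $u_i$.
We may also assume that $\lambda(z)\ne\lambda(x)$, for otherwise we change
the color of $x$ by Lemma~\ref{recolor}. Now ($*$) allows us to flip
$u_1u_2$, then $xu_2$, and then $xu_3$, creating the edges $xz$, $zu_3$ and
$zu_4$. The link of $x$ becomes successively
\[
(u_1,z,u_2,u_3,u_4,\dots,u_m),\qquad
(u_1,z,u_3,u_4,\dots,u_m),\qquad
(u_1,z,u_4,\dots,u_m).
\]
We have reached a minimal sphere in which $x$ has degree $m-1$, a
contradiction. Hence every sphere is good, and Theorem~\ref{T1} is proved.
\hfill$\Box$

\begin{rem}
In the second case of Lemma~\ref{recolor}, $\sharp^\triangle$ is applied to a
triangular facet whose neighbors have independent colors. This is expressly
permitted in \cite[Section 2.2]{LY}. If one prefers to use $\sharp^\triangle$
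only when these colors are dependent, the step can be replaced by
$\sharp^\copyright$ at a square facet. That operation changes the color of a
square whose neighbors span a plane, by gluing on a cube $Q$ which has the
same side colors and has the old and the new color on its bottom and top.

Indeed, Euler's formula gives $m\le5$ in the proof above, so
Lemma~\ref{recolor} is needed only for $m=4$. In its second case
$L=L^*\,\sharp^\copyright\,Q$, where $L^*$ is the completion of $K^*$ with
the same caps as $L$. The sphere dual to $Q$ is an octahedron with
differently colored poles, and flipping an equatorial edge turns it into a
sum of three tetrahedra. So $Q$ is constructible by
Lemmas~\ref{tetra}--\ref{flip}, and again $K^*$ is bad.
\end{rem}

\section{Basic small covers and operations on $\cM$}\label{sec4}

Each operation of Section~\ref{sec2} glues pieces along sections, matching
facets of equal color. Applying the construction $M(\,\cdot\,)$ to the pieces
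gives an equivariant gluing of manifolds, and this is the definition of the
lifted operations. Thus $\widetilde{\sharp^v}$ is the connected sum at two
fixed points, and $\widetilde{\natural}$ is a Dehn surgery along the circle
over an edge. The operation $\widetilde{\sharp^\triangle}$ removes
neighborhoods of the projective planes over two triangular facets and
identifies the resulting boundaries. Since $\sigma\in\mathrm{GL}(3,\Z_2)$
only reparametrizes the action, Theorem~\ref{T2} follows from
Theorem~\ref{T1} and the next lemma, whose statement is also in
\cite[Section 4]{LY}.

\begin{lem}
The manifold $M(\Delta^3,\lambda_0)$ is homeomorphic to $\R P^3$, and
$M(P^3(3),\lambda_i)$ is homeomorphic to $S^1\times\R P^2$ for $1\le i\le4$.
\end{lem}

\begin{proof}
Let $(\Z_2)^n$ act on $\R P^n$ by changing the signs of the last $n$
homogeneous coordinates. This is a small cover over $\Delta^n$ with colors
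$e_1,\dots,e_n,e_1+\dots+e_n$. The case $n=3$ is the first assertion.

Now write $P^3(3)=\Delta^2\times[0,1]$. By the case $n=2$, the
identifications over the three sides give two copies of $\R P^2\times[0,1]$,
one for each coset of $\langle e_1,e_2\rangle$. The top facet joins them by
the identity, and the bottom facet joins them by the action of $w$ on
$\R P^2$. So the small cover is the mapping torus of $w$. This map is induced
by a diagonal matrix with entries $\pm1$, which we may take in
$\mathrm{SO}(3)$ after changing its sign. As $\mathrm{SO}(3)$ is connected,
$w$ is isotopic to the identity, and its mapping torus is
$S^1\times\R P^2$.
\end{proof}

\section{Equivariant cobordism}\label{sec5}

We use the following theorem of Stong \cite{S}: a closed manifold with a
smooth $(\Z_2)^3$-action and finitely many fixed points bounds equivariantly
if and only if every isomorphism class of tangent representations occurs at
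an even number of fixed points.

\begin{proof}[Proof of Theorem~\ref{T3}]
The fixed points of a small cover correspond to the triangles of the dual
sphere, and the three colors of a triangle determine the tangent
representation. So it suffices to follow, modulo two, the number of triangles
with each set of colors. Each of $\sharp^v$ and $\natural$ deletes two
triangles with the same colors, and hence preserves the total count. The six
triangles deleted by $\sharp^\triangle$ form a bipyramid in $\cP$. If the
colors of its equator are dependent, it is a basic pair. Otherwise both poles
are colored by the sum of these colors, and the six triangles cancel in
pairs. By Theorem~\ref{T1}, the count for any member of $\cP$ is therefore a
sum of counts for basic pairs.
\end{proof}

\end{document}
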